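\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\intv}[1]{[\![#1]\!]}
\newcommand{\chain}{\mathcal{C}}
\newcommand{\Down}{\mathsf{Down}}
\newcommand{\Up}{\mathsf{Up}}
\newcommand{\inv}{\mathsf{inv}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\init}{\mathsf{init}}
\newcommand{\ptime}{\mathsf{P}}
\newcommand{\np}{\mathsf{NP}}
\newcommand{\pspace}{\mathsf{PSPACE}}
\newcommand{\posSLP}{\mathsf{PosSLP}}
\newcommand{\etr}{\mathsf{ETR}}
\newcommand{\coetr}{\textsf{\upshape co-ETR}}

\title{One Level at a Time: A Short Proof of the Complexity Bounds
  for Interval Strategies in One-Counter MDPs}
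\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{interval strategy} of a one-counter Markov decision process observes
the current state and the interval in which the counter lies. Ajdar\'ow, Main,
Novotn\'y and Randour (ICALP 2025) bounded the complexity of verification and
realisability for these strategies, with upper bounds ranging from
$\ptime^{\posSLP}$ to $\pspace$. We give a short, self-contained proof of all of
their upper and lower complexity bounds.

We read the Markov chain induced by a strategy as a word, with one letter per
counter value. State elimination turns any three consecutive letters into two,
regardless of their context, so repeated squaring reduces an exponentially long
word to two letters. An infinite periodic suffix is replaced by a single letter
that satisfies a fixed-point equation. These two steps cover bounded and
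unbounded counters, and both open-ended and cyclic strategies.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a \emph{Markov decision process} (MDP), a controller repeatedly picks an
action, after which chance picks the next state. A \emph{strategy} tells the
controller what to pick. \emph{Verification} is the problem of deciding whether a
given strategy meets an objective with at least a given probability, and
\emph{realisability} is the problem of deciding whether some strategy does.

\paragraph*{One-counter Markov decision processes.}
The actions of a \emph{one-counter MDP} (OC-MDP,~\cite{BBEKW10}) also change a
counter by at most one. The process stops when the counter is zero or, in
\emph{bounded} OC-MDPs, when it attains a bound written in binary. The objective
is to visit a target state (\emph{state-reachability}) or to do so with counter
value zero (\emph{selective termination}).

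\paragraph*{Interval strategies.}
There are exponentially or infinitely many counter values, so a strategy cannot
be listed value by value. Ajdar\'ow, Main, Novotn\'y and Randour~\cite{AMNR25}
proposed strategies that are constant on each interval of a partition of the
counter values. The partition is finite for \emph{open-ended interval strategies}
(OEISs) and periodic for \emph{cyclic interval strategies} (CISs). Their main
result is the following; the problems are defined in Section~\ref{sec:problems}.

\begin{theorem}[\cite{AMNR25}]\label{thm:main}
The upper bounds of Table~\ref{tab:main} hold for state-reachability and for
selective termination. For both objectives, every problem in the table is
square-root-sum-hard. For selective termination, every realisability problem in
the table is $\np$-hard.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
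\hline
Semantics & Bounded & Unbounded & \\
\emph{Strategy type} & \emph{OEIS} & \emph{OEIS or CIS} & \\
\hline\hline
Verification & $\ptime^{\posSLP}$ & $\coetr$ & Thm.~\ref{thm:verification}\\
\hline
Realisability, pure & $\np^{\posSLP}$ & $\np^{\etr}$ & Thm.~\ref{thm:realisability}\\
\hline
Realisability, randomised & $\np^{\etr}$ & $\pspace$ & Thm.~\ref{thm:realisability}\\
\hline
\end{tabular}
\caption{Upper bounds. The realisability rows cover the fixed-interval and the
parameterised problem. The lower bounds are Theorems~\ref{thm:sqrt}
and~\ref{thm:np}.}\label{tab:main}
\end{table}

\paragraph*{Our contributions.}
We give a simpler proof of Theorem~\ref{thm:main}. The original proof builds a
\emph{compressed Markov chain} whose counter jumps by powers of two. It
characterises the transition probabilities of this chain as the least solution of
a system of quadratic equations. We use two rewriting rules on words instead:
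\[
  abc\ \to\ a'c' \qquad\text{and}\qquad uy\ \to\ u\,[G(y)].
\]
The first rule deletes one counter value (Lemma~\ref{lem:contract}). The second
replaces a suffix by one letter that records how plays return from it
(Lemma~\ref{lem:cap}). Each rule yields a word of the same kind, and this removes
the following parts of the argument in the full version of~\cite{AMNR25}.
\begin{itemize}
\item The first rule applies to arbitrary letters. Intervals therefore need not
  be refined to sizes $2^\beta-1$, and no equation system is needed for bounded
  intervals, nor a proof that its least solution is the right one
  (Sections~4.2 and~4.4 there).
\item Eliminating a state takes one formula, which is valid whichever
  probabilities vanish. We neither analyse zero patterns nor guess the supports
  of strategies (Sections~4.4 and~6.2 there).
\item The second rule treats a repeated word just as it treats a repeated letter.
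  CISs thus need no auxiliary one-counter chain, second compression or separate
  formulae (Sections~4.5, 5.3 and~6.4 there).
\end{itemize}
For square-root-sum hardness with a bounded counter, we replace the error analysis
of~\cite{AMNR25} by the exact solution of one linear recurrence.

No lemma of~\cite{AMNR25} is assumed. We use textbook facts on Markov chains and
algebraic integers, the $\np$-hardness of Hamiltonicity and, as the original proof
does, the $\pspace$ bound for the theory of the reals with a fixed number of
quantifier blocks.

\paragraph*{Related work.}
The closest work is~\cite{AMNR25}. We keep its use of doubling, its reduction of
state-reachability to termination, its universal quantification over
over-estimates and its way of deriving realisability from verification. Our
hardness proofs use essentially its reductions, one of which is built on a gadget
of Etessami, Wojtczak and Yannakakis~\cite{EWY10}.

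Our tools are classical, and the contribution lies in their application to this
theorem. Censoring is treated in~\cite{KSK76} and state elimination
in~\cite{GTH85,Daws04}. Gainer, Hahn and Schewe~\cite{GHS18} record state
elimination in an arithmetic circuit. Our words are level-dependent
quasi-birth-death processes. Deleting their levels in logarithmically many rounds
is the idea behind the folding algorithm of Ye and Li~\cite{YL94} and the
logarithmic reduction of Latouche and Ramaswami~\cite{LR93}.
Lemma~\ref{lem:periodic} is a version, for a periodic word, of Neuts's description
of the matrix $G$ as a minimal solution~\cite{Neuts81}. Least solutions were
combined with the theory of the reals in~\cite{EKM06,EY09}. Finally, recent
preprints place existential~\cite{Mei26,OAI26} and
existential--universal~\cite{OAI26} real sentences in the counting hierarchy. The
latter result would sharpen the $\pspace$ entry through either proof; we do not
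rely on it.

\paragraph*{Outline.}
Sections~\ref{sec:prelim} and~\ref{sec:problems} contain the definitions.
Section~\ref{sec:contract} is the core of the proof. The upper bounds follow in
Sections~\ref{sec:verification} and~\ref{sec:realisability}, and the lower bounds
are proved in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

For $m\in\IN$ and $n\in\IN\cup\{\infty\}$, let
$\intv{m,n}=\{k\in\IN\mid m\le k\le n\}$. A matrix is \emph{substochastic} if it
is non-negative and its rows sum to at most one. Matrices are compared entrywise.

\paragraph*{Markov chains and censoring.}
A \emph{Markov chain} is a substochastic matrix $P$ over a countable set $S$ of
states. The mass missing from a row is the probability that the play stops there.
Let $K\subseteq S$. In the chain \emph{censored to $K$}, the transition
probability from $s\in K$ to $t\in K$ is the probability that a play from $s$
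returns to $K$ and that its first return is to $t$. By the strong Markov property,
this chain describes the successive visits of the play to $K$. Hence
\emph{censoring preserves the probability of reaching $t$ from $s$, for all
$s,t\in K$}.

Censoring to $S\setminus\{e\}$ is called \emph{eliminating} $e$. Let
$\inv(x)=1/x$ for $x\neq0$ and $\inv(0)=0$. Summing over the number of self-loops
taken in $e$ gives the new transition probabilities
\begin{equation}\label{eq:elim}
  P'(s,t)=P(s,t)+P(s,e)\cdot\inv\bigl(1-P(e,e)\bigr)\cdot P(e,t).
\end{equation}
This is also correct if $P(e,e)=1$, because then $P(e,t)=0$.

\paragraph*{Theory of the reals.}
The classes $\etr$ and $\coetr$ consist of the problems that reduce in polynomial
time to the truth of, respectively, existential and universal sentences over the
ordered field $\mathbb{R}$. The truth of prenex sentences with a fixed number of
quantifier blocks is decidable in $\pspace$~\cite[Rmk.~13.10]{BPR06}.

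\paragraph*{Circuits.}
A \emph{circuit} computes from real inputs and rational constants using gates $+$,
$-$, $\times$ and $\inv$. Every gate has a value on every input. The problem
$\posSLP$~\cite{ABKM09} asks whether an integer, computed from the constant $1$ by
a given circuit with gates $+$, $-$, $\times$, is positive. We need two standard
translations.

\begin{lemma}\label{lem:circuit}
\emph{(i)} The sign of the output of a circuit without inputs can be computed in
polynomial time with a $\posSLP$ oracle.
\emph{(ii)} A quantifier-free condition $\varphi$ on the inputs $x$ and the gates
of a circuit can be turned in polynomial time into an equivalent existential
formula, and into an equivalent universal formula, with free variables $x$.
\end{lemma}
\begin{proof}
(i) Represent each gate in turn as a fraction $N/D$ with $D>0$, where $N$ and $D$
are gates of an integer circuit over $+,-,\times$. Constants are built from their
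binary expansions, and each operation $+,-,\times$ on fractions costs $O(1)$ new
gates. The oracle gives the sign of any numerator. We represent $\inv(N/D)$ by
$0/1$ if $N=0$, and by $ND/N^2$ otherwise.

(ii) Take one variable per gate, forming a vector $g$. Let $\Gamma(x,g)$ be the
conjunction of the gate definitions, with $g_i=\inv(g_j)$ written as
$g_ig_j=1\lor g_i=g_j=0$. For each $x$, exactly one $g$ satisfies $\Gamma$. The
formulae are $\exists g\,(\Gamma\land\varphi)$ and
$\forall g\,(\Gamma\Rightarrow\varphi)$.
\end{proof}

\paragraph*{One-counter Markov decision processes.}
An OC-MDP has a finite set $Q$ of states and, for each $q\in Q$, a finite
non-empty set $A(q)$ of actions. Each $\alpha\in A(q)$ has a rational distribution
$\delta(q,\alpha)$ over $Q$ and a weight $\wt(q,\alpha)\in\{-1,0,1\}$. Given a
\emph{counter bound} $r$, which is a positive integer or $\infty$, the
\emph{configurations} are the pairs in $Q\times\intv{0,r}$. If $0<k<r$, playing
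$\alpha$ in $(q,k)$ leads to $(p,k+\wt(q,\alpha))$ with probability
$\delta(q,\alpha)(p)$. Plays stop at counter values $0$ and $r$.

\paragraph*{Objectives.}
Let $T\subseteq Q$. Selective termination means reaching $T\times\{0\}$, and
state-reachability means reaching $T\times\intv{0,r}$. For the latter, we turn
every action of every state of $T$ into a self-loop of weight $-1$. This changes
nothing before the first visit to $T$, and a play now visits $T$ exactly when it
stops in $T$. We may therefore assume that the objective is to reach
$T\times\{0\}$ or, only if $r<\infty$, to reach $T\times\{0,r\}$.

\section{Interval strategies and decision problems}\label{sec:problems}

This section recalls the definitions of~\cite{AMNR25}. Numbers are written in
binary unless we say otherwise.

\paragraph*{Interval strategies.}
A \emph{partition} is a list $I_1,\dots,I_d$ of consecutive non-empty intervals.
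For OEISs, their union is $\intv{1,r-1}$. For CISs, $r=\infty$ and their union is
$\intv{1,\rho}$ for some finite \emph{period} $\rho\ge1$. A \emph{strategy based
on} the partition is a vector $z=(z_{j,q,\alpha})$ such that
$(z_{j,q,\alpha})_{\alpha\in A(q)}$ is a distribution for all $j\in\intv{1,d}$ and
$q\in Q$. In $(q,k)$, it plays $\alpha$ with probability $z_{j,q,\alpha}$, where
$k\in I_j$ for an OEIS and $k\in I_j+\rho\IN$ for a CIS. It is \emph{pure} if its
entries lie in $\{0,1\}$. The set $Z$ of all strategies based on the partition is
defined by polynomially many linear constraints.

\paragraph*{Decision problems.}
Every instance contains an OC-MDP, a counter bound, an objective, an initial
configuration $(q_\init,k_\init)$ and a rational threshold $\theta\in[0,1]$. Let
$\val(z)$ be the probability of the objective under $z$ from the initial
configuration.
\begin{itemize}
\item \emph{Verification}: given a partition and a rational $z\in Z$, is
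  $\val(z)\ge\theta$?
\item \emph{Fixed-interval realisability}: given a partition, is there $z\in Z$
  with $\val(z)\ge\theta$?
\item \emph{Parameterised realisability}: given $d_{\max}\ge1$ in unary and
  $\ell\ge1$ in binary, is the answer to the previous question positive for some
  partition with at most $d_{\max}$ intervals, each of which is infinite or has at
  most $\ell$ elements?
\end{itemize}
In the \emph{pure} variants of realisability, $z$ must be pure. In the
\emph{randomised} variants, it ranges over all of $Z$.

\section{Contracting induced Markov chains}\label{sec:contract}

The aim of this section is to express $\val(z)$ through circuits of polynomial
size. Section~\ref{sec:words} presents Markov chains as words. Finite words are
handled in Section~\ref{sec:finite} and periodic suffixes in
Section~\ref{sec:infinite}. We return to strategies in Section~\ref{sec:value}.
The set $Q$ is fixed throughout.

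\subsection{Markov chains as words}\label{sec:words}

A \emph{letter} is a function $a\colon Q\times\{-1,0,1\}\times Q\to[0,1]$ with
$\sum_{i,p}a(q,i,p)\le1$ for all $q$. A finite or infinite word $x=x_1x_2\cdots$
of letters defines a Markov chain $\chain(x)$ over $Q\times\intv{0,|x|+1}$. For
$k\in\intv{1,|x|}$, it moves from $(q,k)$ to $(p,k+i)$ with probability
$x_k(q,i,p)$. We call $Q\times\{k\}$ \emph{level} $k$. Level $0$ and, for finite
$x$, level $|x|+1$ have no outgoing transitions.

Let $u$ be a non-empty finite word and $v$ any word. We define $Q\times Q$
matrices by
\begin{align*}
\Down(u\mid v)(q,p)&=\text{the probability of reaching $(p,0)$ from $(q,|u|)$ in
  $\chain(uv)$},\\
\Up(u\mid v)(q,p)&=\text{the probability of reaching $(p,|uv|+1)$ from $(q,|u|)$
  in $\chain(uv)$},
\end{align*}
the second one only for finite $v$. For non-empty $x$, we let
$G(x)=\Down(x_1\mid x_2x_3\cdots)$ be the matrix of termination probabilities from
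level $1$. All these matrices are substochastic.

The \emph{cap} of a substochastic $Q\times Q$ matrix $X$ is the letter $[X]$ with
$[X](q,-1,p)=X(q,p)$ and all other entries zero. Clearly $G([X])=X$.

\begin{example}\label{ex:walk}
If $|Q|=1$, a letter is a triple giving the probabilities of moving down, staying
and moving up. Let $a=(\frac13,0,\frac23)$. Wherever $aaa$ occurs in a word,
eliminating its middle level leaves the two letters
$(\frac13,\frac29,\frac49)\,(\frac19,\frac29,\frac23)$. Moreover,
$G(a[X])=1/(3-2X)$. The equation $G(a[X])=X$ has the solutions $\frac12$ and $1$,
and the smaller one is the termination probability $G(a^\omega)$.
\hfill$\lhd$
\end{example}

\subsection{Finite words}\label{sec:finite}

The first observation of Example~\ref{ex:walk} holds in general, because a level
only communicates with its two neighbours.

\begin{lemma}\label{lem:contract}
One can construct in time polynomial in $|Q|$ a circuit that maps letters $a,b,c$
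to letters $a',c'$ with the following property. For every finite word $x$ and
every word $y$, eliminating the states in the level of $b$ from
$\chain(x\,abc\,y)$, and renumbering the levels above it, yields
$\chain(x\,a'c'\,y)$.
\end{lemma}
\begin{proof}
Eliminate the $|Q|$ states in the level of $b$ in a fixed order. Initially, all
their predecessors and successors lie in the three levels of $a$, $b$ and $c$. As
long as this is so, the correction term in~\eqref{eq:elim} vanishes unless both
$s$ and $t$ lie in these three levels. It therefore remains so, and only the
transitions within these levels are ever read or changed. Their initial
probabilities depend only on $a$, $b$ and $c$. At the end, the levels of $a$ and
$c$ are neighbours, and their outgoing transitions define $a'$ and $c'$. The
circuit consists of $O(|Q|^3)$ copies of~\eqref{eq:elim}.
\end{proof}

Replacing a factor $abc$ by $a'c'$ is a \emph{contraction}. We write $x\to^*x'$ if
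zero or more contractions turn the finite word $x$ into $x'$. A contraction inside
$x$ never deletes the level of the first or of the last letter of $x$. As
elimination preserves reachability probabilities, $u\to^*u'$ and $v\to^*v'$ imply
\begin{equation}\label{eq:preserve}
\Down(u\mid v)=\Down(u'\mid v'),\qquad \Up(u\mid v)=\Up(u'\mid v'),\qquad
G(u)=G(u').
\end{equation}

Contractions ignore their context, so the work done on one factor can be reused
for all of its copies. An \emph{expression} describes a finite word by means of
letters, concatenation and powers $x^n$, with $n\in\IN$ in binary.

\begin{lemma}\label{lem:finite}
Given expressions for finite words $u$ and $v$, with $u$ non-empty, one can
construct in polynomial time a circuit that computes $\Down(u\mid v)$,
$\Up(u\mid v)$ and $G(u)$ from the entries of the letters in the expressions.
\end{lemma}
\begin{proof}
Call $x'$ a \emph{short form} of $x$ if $x\to^*x'$ and $|x'|\le2$. If $x'$ and
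$y'$ are short forms of $x$ and $y$, then $xy\to^*x'y'$, and at most two more
contractions give a short form of $xy$. By repeated squaring, $O(\log(n+2))$
contractions compute a short form of $x^n$ from one of $x$. We thus compute short
forms $u'$ and $v'$ of $u$ and $v$ with a number of contractions that is linear in
the size of the expressions. Which contractions are performed does not depend on
the entries of the letters, so together they form a circuit.

By~\eqref{eq:preserve}, it remains to compute reachability probabilities in
$\chain(u'v')$ and $\chain(u')$, which have at most $6|Q|$ states. For the
probability of reaching $t$ from $s\ne t$, eliminate all other states. If $P$ is
the resulting chain, the answer is $\inv(1-P(s,s))\cdot P(s,t)$.
\end{proof}

\subsection{Periodic suffixes}\label{sec:infinite}

A suffix of a word affects termination from the levels below it only through the
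state in which plays come back from it. A cap stores exactly this information.

\begin{lemma}\label{lem:cap}
Let $u$ and $v$ be finite words and let $y$ be a finite or infinite word, with $u$
and $y$ non-empty. Then $\Down(u\mid vy)=\Down(u\mid v[G(y)])$. In particular,
$G(uy)=G(u[G(y)])$.
\end{lemma}
\begin{proof}
Let $m=|uv|$ and censor $\chain(uvy)$ to levels $0,\dots,m$. A play can only leave
these levels by entering some $(q,m+1)$. It then first returns at $(p,m)$ with
probability $G(y)(q,p)$, and with the remaining probability it never returns. The
censored chain thus depends on $y$ only through $G(y)$, and $G([G(y)])=G(y)$. For
the last claim, split $u$ after its first letter.
\end{proof}

The matrix $G(w^\omega)$ may be irrational, so a circuit cannot compute it. As in
Example~\ref{ex:walk}, we instead minimise over all caps that are consistent with
one more period.

\begin{lemma}\label{lem:periodic}
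Let $u$, $v$ and $w$ be finite words, with $u$ and $w$ non-empty. Then
$\Down(u\mid vw^\omega)$ is the least element of the set
\[
  \bigl\{\,\Down(u\mid v[X])\ :\ X\text{ is substochastic and }G(w[X])=X\,\bigr\}.
\]
\end{lemma}
\begin{proof}
For $X=G(w^\omega)$, Lemma~\ref{lem:cap} gives $G(w[X])=G(ww^\omega)=X$ and
$\Down(u\mid v[X])=\Down(u\mid vw^\omega)$. So $\Down(u\mid vw^\omega)$ belongs to
the set.

Now let $X$ be any substochastic matrix with $G(w[X])=X$. Then $G(w^j[X])=X$ for
all $j\in\IN$. Indeed, this holds for $j=0$, and if it holds for $j$, then
Lemma~\ref{lem:cap} gives $G(w\,w^j[X])=G(w[X])=X$. By the same lemma,
\[
  \Down(u\mid v[X])=\Down(u\mid vw^j[X])\qquad\text{for all }j\in\IN.
\]
From level $|u|$, the chains $\chain(uvw^j[X])$ and $\chain(uvw^\omega)$ behave
identically for $j$ steps. Hence $\Down(u\mid v[X])(q,p)$ is at least the
probability of reaching $(p,0)$ from $(q,|u|)$ within $j$ steps in
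$\chain(uvw^\omega)$. Letting $j\to\infty$ gives
$\Down(u\mid v[X])\ge\Down(u\mid vw^\omega)$.
\end{proof}

\subsection{Circuits for interval strategies}\label{sec:value}

It remains to write down the word induced by an interval strategy. All upper
bounds will follow from the resulting statement.

\begin{theorem}\label{thm:value}
Given an OC-MDP, a counter bound $r$, an objective, an initial configuration and a
partition, one can construct in polynomial time
\begin{itemize}
\item if $r<\infty$, a circuit $f$ such that $\val(z)=f(z)$ for all $z\in Z$;
\item if $r=\infty$, circuits $f$ and $F$ such that, for all $z\in Z$,
\[
  \val(z)=\min\bigl\{f(z,X)\ :\ X\in\mathbb{R}^{Q\times Q}
  \text{ is substochastic and }F(z,X)=X\bigr\}.
\]
\end{itemize}
\end{theorem}
\begin{proof}
If $k_\init\in\{0,r\}$, then $\val$ is a known constant, which we take as $f$,
with $F=0$. Assume that $0<k_\init<r$. For each interval $I_j$, let $n_j=|I_j|$
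and define a letter, whose entries are linear in $z$, by
\[
  a_j(q,i,p)=\sum_{\alpha\in A(q),\ \wt(q,\alpha)=i}
  z_{j,q,\alpha}\cdot\delta(q,\alpha)(p).
\]
The Markov chain that $z$ induces on the configurations is $\chain(x)$, where
\[
x=\begin{cases}
a_1^{n_1}\cdots a_d^{n_d}&\text{for an OEIS with }r<\infty,\\
a_1^{n_1}\cdots a_{d-1}^{n_{d-1}}\,a_d^{\omega}&\text{for an OEIS with }r=\infty,\\
(a_1^{n_1}\cdots a_d^{n_d})^\omega&\text{for a CIS.}
\end{cases}
\]
So $x$ is $y$ or $yw^\omega$, where $y$ and $w$ are products of at most $d$ powers
of letters. Such a product can be cut at any position by splitting one power. If
$k_\init\le|y|$, cut $y=uv$ with $|u|=k_\init$. Otherwise, write
$k_\init-|y|=h|w|+i$ with $0\le i<|w|$, cut $w=w'w''$ with $|w'|=i$, and let
$u=yw^hw'$ and $v=w''$. In both cases, we obtain in polynomial time expressions
for $u$ and $v$ such that $|u|=k_\init$ and $x$ is $uv$ or $uvw^\omega$.

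If $r<\infty$, let $f(z)=\sum_{p\in T}\Down(u\mid v)(q_\init,p)$, and add
$\sum_{p\in T}\Up(u\mid v)(q_\init,p)$ when the objective is to reach
$T\times\{0,r\}$. This is $\val(z)$ by definition. If $r=\infty$, let
\[
  f(z,X)=\sum_{p\in T}\Down(u\mid v[X])(q_\init,p)
  \qquad\text{and}\qquad F(z,X)=G(w[X]).
\]
Then Lemma~\ref{lem:periodic} gives the stated minimum. In both cases,
Lemma~\ref{lem:finite} provides the circuits.
\end{proof}

\section{Verification}\label{sec:verification}

Fix an instance with a partition, and take the circuits of
Theorem~\ref{thm:value}. If $r=\infty$, then a strategy $z\in Z$ satisfies
$\val(z)\ge\theta$ if and only if
\begin{equation}\label{eq:universal}
  \forall X\ \bigl((X\text{ is substochastic}\ \land\ F(z,X)=X)
  \ \Rightarrow\ f(z,X)\ge\theta\bigr).
\end{equation}
Lemma~\ref{lem:circuit}(ii) turns~\eqref{eq:universal} into a universal formula
$\Phi(z)$ in polynomial time.

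\begin{theorem}\label{thm:verification}
For both objectives, verification is in $\ptime^{\posSLP}$ for OEISs in bounded
OC-MDPs, and in $\coetr$ for OEISs and CISs in unbounded OC-MDPs.
\end{theorem}
\begin{proof}
Substitute the given rational strategy for $z$. If $r<\infty$, compute the sign of
$f(z)-\theta$ by Lemma~\ref{lem:circuit}(i). If $r=\infty$, the instance is
positive exactly when the universal sentence $\Phi(z)$ is true.
\end{proof}

\section{Fixed-interval and parameterised realisability}\label{sec:realisability}

The circuits of Theorem~\ref{thm:value} are valid on all of $Z$. To decide
realisability, we can therefore guess $z$ or quantify over it.

\begin{theorem}\label{thm:realisability}
For both objectives, fixed-interval and parameterised realisability are
\begin{itemize}
\item in $\np^{\posSLP}$ for pure OEISs and in $\np^{\etr}$ for randomised OEISs,
  in bounded OC-MDPs;
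\item in $\np^{\etr}$ for pure OEISs and CISs and in $\pspace$ for randomised
  OEISs and CISs, in unbounded OC-MDPs.
\end{itemize}
\end{theorem}
\begin{proof}
In the parameterised case, first guess a partition and check that it respects the
parameters. It has at most $d_{\max}$ intervals, whose finite endpoints are at
most $d_{\max}\cdot\ell$, so its size is polynomial. All four classes accommodate
this guess, so we may assume that the partition is given.

For pure strategies, guess $z\in Z$ with entries in $\{0,1\}$ and apply
Theorem~\ref{thm:verification}. An $\etr$ oracle also answers $\coetr$ queries.

For randomised strategies and $r<\infty$, we must decide
$\exists z\,(z\in Z\land f(z)\ge\theta)$. By Lemma~\ref{lem:circuit}(ii), this is
a single $\etr$ query. For $r=\infty$, we must decide
$\exists z\,(z\in Z\land\Phi(z))$. This sentence has two quantifier blocks and is
therefore decidable in $\pspace$.
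\end{proof}

\section{Lower bounds}\label{sec:lower}

We prove square-root-sum hardness in Section~\ref{sec:sqrt} and $\np$-hardness in
Section~\ref{sec:np}. Both reductions use \emph{counter-oblivious} strategies,
which are those based on a partition with one interval. For any $r\ge2$, each
realisability problem can be restricted to exactly these strategies. In the
fixed-interval case, take the single interval $\intv{1,r-1}$ for OEISs and $\{1\}$
for CISs. In the parameterised case, take $d_{\max}=1$, with $\ell=r$ if
$r<\infty$ and $\ell=1$ otherwise.

\subsection{Square-root-sum hardness}\label{sec:sqrt}

Given positive integers $x_1,\dots,x_n$ and $y\in\IN$, the \emph{square-root-sum
problem} asks whether $S=\sum_{i=1}^n\sqrt{x_i}$ is at least $y$. We use the
gadget of~\cite{EWY10} in the form given in~\cite{AMNR25}, and compute its value
exactly for every counter bound. The lower bound on $S-y$ below is the usual
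argument with conjugates (see~\cite{Tiwari92,BFMS00}).

\begin{theorem}\label{thm:sqrt}
For both objectives, every problem in Table~\ref{tab:main} is
square-root-sum-hard.
\end{theorem}
\begin{proof}
Let $m=\max_i x_i$. If all $x_i$ are perfect squares or if $y>nm$, we solve the
instance directly and output a fixed instance with the same answer. Otherwise, we
have $m\ge2$, the numbers $s_i=\sqrt{x_i}/m$ satisfy $1/m\le s_i<1$, and the
threshold $\theta=y/(nm)$ lies in $[0,1]$.

\emph{The gadget.} Each state has one action, as follows, where $1\le i\le n$.
\[
\begin{array}{c|c|l}
\text{state}&\text{weight}&\text{successors}\\\hline
q_\init&0&\text{each }q_i\text{ with probability }1/n\\
q_i&0&q_i^+\text{ and }q_i^-\text{ with probability }1/2\text{ each}\\
q_i^+&+1&q_i\\
q_i^-&-1&t\text{ with probability }s_i^2=x_i/m^2,\text{ and otherwise }q_i\\
t&-1&t
\end{array}
\]
We start in $(q_\init,1)$, with $T=\{t\}$. The two objectives coincide, and the
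only strategy is pure and counter-oblivious. All our problems thus ask whether
$p_r\ge\theta$, where $p_r$ is the probability of visiting $t$ with counter
bound~$r$.

\emph{Its value.} Let $2\le r<\infty$, fix $i$ and write $s=s_i$. The probability
$g(k)$ of never visiting $t$ from $(q_i,k)$ satisfies $g(0)=g(r)=1$ and
\[
  2g(k)=g(k+1)+(1-s^2)\,g(k-1)\qquad(0<k<r).
\]
The characteristic roots are $1\pm s$, so
\[
  g(k)=(1-\gamma)(1-s)^k+\gamma(1+s)^k,
  \qquad\text{where }\gamma=\frac{1-(1-s)^r}{(1+s)^r-(1-s)^r}.
\]
Hence $1-g(1)=(1-2\gamma)s$. Moreover, $0\le\gamma\le(1+s)^{-r}\le2^{-r/m}$, where
the last step uses $(1+1/m)^m\ge2$. Averaging over $i$ gives
\begin{equation}\label{eq:sandwich}
  S-2S\cdot2^{-r/m}\ \le\ nm\cdot p_r\ \le\ S.
\end{equation}
A play that visits $t$ does so below some finite counter bound. Therefore
$p_\infty=\lim_{r\to\infty}p_r=S/(nm)$, which settles the unbounded case.

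\emph{A finite bound.} Let $M=2nm$ and $r=mM2^n$, a number with polynomially many
bits. If $S<y$, then $p_r<\theta$ by~\eqref{eq:sandwich}. Suppose that $S\ge y$.
The conjugates of the algebraic integer $S-y$ are among the $2^n$ numbers
$\sum_i\pm\sqrt{x_i}-y$, so their absolute values are at most $M$. Some $x_i$ is
not a square, so some automorphism of $\overline{\mathbb{Q}}$ negates
$\sqrt{x_i}$. It maps $S-y$ to a strictly smaller number, whence $S-y\neq0$. The
product of the conjugates of $S-y$ is then a non-zero integer, and so
\[
  S-y\ \ge\ M\cdot M^{-2^n}\ \ge\ 2S\cdot2^{-M2^n}\ =\ 2S\cdot2^{-r/m}.
\]
By~\eqref{eq:sandwich}, $p_r\ge\theta$.
\end{proof}

\subsection{NP-hardness of realisability}\label{sec:np}

We adapt the Hamiltonian cycle reduction of~\cite{AMNR25} to paths. The counter
fixes the length of a path, and a strategy that cannot see the counter cannot
afford to repeat a vertex.

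\begin{theorem}\label{thm:np}
For selective termination, every realisability problem in Table~\ref{tab:main} is
$\np$-hard, already for counter-oblivious strategies and $\theta=1$.
\end{theorem}
\begin{proof}
It is $\np$-hard to decide whether a directed graph $(V,E)$ has a Hamiltonian path
from a given vertex $s$ to a given vertex $t\ne s$~\cite{GJ79}. Let
$Q=V\cup\{\bot\}$. Every state has an action leading to $\bot$. Every vertex
$v\ne t$ also has, for each edge $(v,v')$, an action leading to $v'$. All weights
are $-1$. We start in $(s,|V|-1)$, with $T=\{t\}$, $\theta=1$ and
$r\in\{|V|,\infty\}$.

Following a Hamiltonian path from $s$ to $t$ is a pure counter-oblivious strategy
that terminates in $t$. Conversely, suppose that a counter-oblivious strategy,
possibly randomised, terminates in $t$ almost surely. With positive probability,
it follows some walk from $s$ to $t$ with $|V|-1$ edges. If this walk repeated a
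vertex, deleting a cycle would give a shorter walk from $s$ to $t$. The strategy
would follow that walk with positive probability too, because it ignores the
counter. It would then enter $t$ with a positive counter value and terminate in
$\bot$, a contradiction. The walk is therefore a Hamiltonian path.
\end{proof}

Theorems~\ref{thm:verification}--\ref{thm:np} together prove
Theorem~\ref{thm:main}.

\end{document}
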